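# Stable phase retrieval for independent random variables: optimal constants, complex scalars, and all $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdalla, de Dios Pont, Ramos and Taylor characterized the real, centered, independent sequences whose span does stable phase retrieval in $L^2$. We extend the characterization to complex scalars and weaken independence to 6-wise independence, which cannot be lowered to 5-wise. We determine the optimal stability constant up to an absolute factor. For real i.i.d. or symmetric variables, we determine the order of the constant of each individual sequence. Finally, we characterize stable phase retrieval for independent spans in every $L^p$, $0<p<\infty$, where the variables are centered if $p\ge1$ and symmetric if $p<1$.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $\mathbb T=\{\theta\in\mathbb F:|\theta|=1\}$. A subspace $E$ of a function space does *stable phase retrieval* (SPR) if, for some $C<\infty$,
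$$d(X,Y):=\min_{\theta\in\mathbb T}\|X-\theta Y\|\le C\,\big\||X|-|Y|\big\|\qquad(X,Y\in E).$$
We write $C(E)$ for the least such constant. Throughout, $E$ is the linear span of a sequence $(\xi_j)_{j\ge1}$ of random variables. Passing to the closure does not change $C(E)$. We write $\tilde\xi=\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$.

### Previous results

Calderbank, Daubechies, Freeman and Freeman [2] proved SPR for independent variables augmented by disjoint indicator functions. Christ, Pineau and Taylor [3] proved Hölder stability for real and complex i.i.d. variables under higher-moment and orthogonality assumptions. Freeman, Oikhberg, Pineau and Taylor [4] showed that Hölder stability implies SPR, and gave particular i.i.d. examples in rearrangement invariant spaces. For related results on finitely many random measurements, see [6, 7].

The best previous result is due to Abdalla, de Dios Pont, Ramos and Taylor [1, Theorems 1.2 and 6.1]. For real, independent, centered $\xi_j$ of variance one, $E$ does SPR in $L^2$ if and only if $\mathbb E|\xi_j|\ge A>0$ for all $j$ and $\mathbb E|\xi_j|\le B<1$ for all but at most one $j$. In that case
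$$C(E)\le 2^{64}\max\big(A^{-10},\,A^{-8}/(1-B)\big).$$
Section 5 of [1] leaves open the complex case, the case of $L^p$ with $p<2$, and the extent to which independence can be weakened. We address all three.

### New results

**Theorem 1.** Let $(\xi_j)$ be $\mathbb F$-valued, 6-wise independent and centered, with $\|\xi_j\|_2=1$. Then $E$ does SPR in $L^2$ if and only if there are $A,D>0$ and $B<1$ such that

- (a) $\mathbb E|\xi_j|\ge A$ for all $j$;
- (b) $\mathbb E|\xi_j|\le B$ for all but at most one $j$;
- (c) $d_j:=\min_{\theta\in\mathbb T}\mathbb E|\operatorname{Re}(\theta\xi_j)|\ge D$ for all but at most one $j$.

The two exceptional indices may differ. Under these conditions,
$$C(E)\le \frac{13}{AD}+\frac{12}{\sqrt{1-B}}.$$

For real scalars, (a) implies (c) with $D=A$. The bound of [1] therefore improves to $13A^{-2}+12(1-B)^{-1/2}$.

**Theorem 2 (optimality).** The following hold over both fields.

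1. Let $0<A,D\le\frac14$ and $\frac12\le B<1$. If $\mathbb F=\mathbb R$, assume $D\ge A$, which is no loss. Then some independent sequence satisfying the hypotheses of Theorem 1 and (a)–(c) has
$$C(E)\ge\frac14\Big(\frac1{AD}+\frac1{\sqrt{1-B}}\Big).$$
2. There is a bounded, symmetric, identically distributed, 5-wise independent sequence of variance one that satisfies (a)–(c) and whose span fails SPR in $L^2$.

The next theorem concerns individual sequences rather than the worst case.

**Theorem 3.** Let $(\xi_j)$ be real, independent and centered, with variance one. Put
$$\mu=\inf_{j\ne k}\big\|\min(|\tilde\xi_j|,|\tilde\xi_k|)\big\|_2,\qquad \sigma=\inf_{j\ne k}\big\||\xi_j|-|\xi_k|\big\|_2 .$$
Then $1/C(E)\ge c\min(\mu,\sigma)$ in $L^2$, with an absolute constant $c>0$. If the variables are identically distributed, or all symmetric, then also $1/C(E)\le2\min(\mu,\sigma)$.

To go beyond $L^2$, call a linear space $\mathcal X$ of $\mathbb F$-valued random variables a *function space* if:

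- it has an $r$-norm for some $0<r\le1$, so that $\|\cdot\|^r$ is subadditive;
- $f\in\mathcal X$ and $|g|\le|f|$ imply $g\in\mathcal X$ and $\|g\|\le\|f\|$;
- norm convergence implies convergence in probability.

This includes all $L^p$ spaces and all rearrangement invariant Banach function spaces. The space is *order continuous* if every sequence that is dominated by an element of $\mathcal X$ and tends to zero in probability tends to zero in norm.

**Theorem 4.** Let $(\xi_j)$ be independent unit vectors in a function space $\mathcal X$. Assume either that they are all symmetric, or that $\mathcal X$ embeds continuously in $L^1$ and they are all centered. Consider the conditions

- (M) $\inf_{j\ne k}\big\||\xi_j|-|\xi_k|\big\|>0$;
- (S) there are $c>0$ and $j_0$ such that $\mathbb P(|\operatorname{Re}f|\ge c\|f\|)\ge c$ for all $f\in E_0:=\operatorname{span}(\xi_j:j\ne j_0)$.

If both hold, then $E$ does SPR in $\mathcal X$. The converse holds if $\mathcal X=L^p$ with $0<p<\infty$, over either field. It also holds if $\mathbb F=\mathbb R$ and $\mathcal X$ is order continuous.

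For i.i.d. variables this becomes an explicit condition on the law.

**Corollary 5.** Let $0<p\le2$ and $0\ne\xi\in L^p$. Suppose that $\xi$ is symmetric, or that $p\ge1$ and $\xi$ is centered. Put $\zeta=\xi$ in the first case and $\zeta=\tilde\xi$ in the second. The span of independent copies of $\xi$ does SPR in $L^p$ if and only if $|\xi|$ is nonconstant and, for some $K<\infty$,
$$\mathbb E\min(|a\zeta|^2,|a\zeta|^p)\le K\,\mathbb E\min\big(|\operatorname{Re}(a\zeta)|^2,1\big)\qquad(a\in\mathbb F,\ |a|\le1).\tag{T}$$

For every $p<2$, condition (T) can fail even for real variables (Section 6). So the direct analogue of the theorem of [1] is false in that range.

**Methods and credit.** Theorem 1 develops the test functions of [1] and the expansion of $|X|^2$ used in [3]. The new step is to test all coefficients at once, using a multiplier estimate for canonical kernels in the sense of Hoeffding [5]. Theorem 4 uses the orthogonal reduction of [4] and, like the first proof in [1], compactness. A three-block argument replaces the use of second moments and infinite divisibility.

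## 2. Proof of Theorem 1

A function of $(\xi_j)_{j\in\alpha}$ is *canonical* if its integral in any one variable vanishes when the others are fixed. For independent variables, canonical functions belonging to different sets $\alpha$ are orthogonal.

**Lemma 6.** Let $m\in\{1,2\}$. Let $\Phi=\sum_{|\alpha|=m}\phi_\alpha$ be a finite sum of bounded canonical functions. For $X\in E$,
$$\|X\Phi\|_2\le\|X\|_2\bigg[\Big((m+1)\sum_\alpha\|\phi_\alpha\|_2^2\Big)^{1/2}+\Big(\sum_\alpha\sum_{k\in\alpha}\|\xi_k\phi_\alpha\|_2^2\Big)^{1/2}\bigg].$$

*Proof.* Each term in the expansion of $\mathbb E|X\Phi|^2$ involves at most $2m+2\le6$ variables. We may therefore compute as if all the variables were independent. For $X=\sum a_k\xi_k$, write
$$X\Phi=\sum_{|\beta|=m+1}\ \sum_{k\in\beta}a_k\xi_k\phi_{\beta\setminus\{k\}}+\sum_k a_k\sum_{\alpha\ni k}\xi_k\phi_\alpha .$$
In the first double sum, the term indexed by $\beta$ is canonical. By orthogonality and Cauchy–Schwarz, this sum has squared norm at most $(m+1)\|X\|_2^2\sum_\alpha\|\phi_\alpha\|_2^2$.

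In the second double sum, fix $k$. The functions $\xi_k\phi_\alpha$ with $\alpha\ni k$ are orthogonal, as one sees by integrating out a variable in $\alpha\setminus\alpha'$. So this sum has norm at most $\sum_k|a_k|(\sum_{\alpha\ni k}\|\xi_k\phi_\alpha\|_2^2)^{1/2}$. Apply Cauchy–Schwarz in $k$. ∎

### Sufficiency

Let $X=\sum a_j\xi_j$ and $Y=\sum b_j\xi_j$ be finite sums, not both zero. Put
$$\Delta=\big\||X|-|Y|\big\|_2,\qquad N=\|X\|_2+\|Y\|_2,\qquad M=(m_{jk})=aa^*-bb^*.$$
The function $Q=|X|^2-|Y|^2$ decomposes into a constant and canonical terms:
$$Q=\operatorname{tr}M+\sum_jm_{jj}(|\xi_j|^2-1)+\sum_{j<k}2\operatorname{Re}(m_{jk}\xi_j\bar\xi_k).$$
Since $Q=(|X|-|Y|)(|X|+|Y|)$, every bounded $\Phi$ satisfies
$$|\mathbb E\,Q\Phi|\le\Delta\,(\|X\Phi\|_2+\|Y\Phi\|_2).\tag{1}$$
In particular, $|\operatorname{tr}M|\le\Delta N$.

**Off-diagonal entries.** Put $H=(\sum_{j<k}|m_{jk}|^2)^{1/2}$. Let $\mathbb E_j$ denote integration in the variable $\xi_j$, and define the canonical functions
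$$s_{jk}=(I-\mathbb E_j)(I-\mathbb E_k)\operatorname{sign}\operatorname{Re}(m_{jk}\xi_j\bar\xi_k).$$
Each operator $I-\mathbb E_j$ is a contraction on $L^2$ in its variable and has norm at most 2 on $L^\infty$. Hence $\|s_{jk}\|_2\le1$. Moreover, when either variable is fixed, the $L^2$ norm of $s_{jk}$ in the other is at most 2. Thus $\|\xi_js_{jk}\|_2\le2$ and $\|\xi_ks_{jk}\|_2\le2$.

At least one of $j,k$ satisfies (c). Conditioning on the other variable and using (a) gives
$$\mathbb E\,Qs_{jk}=2\,\mathbb E|\operatorname{Re}(m_{jk}\xi_j\bar\xi_k)|\ge2AD|m_{jk}|.$$
Apply (1) and Lemma 6 to $\Phi=\sum_{j<k}|m_{jk}|s_{jk}$. We obtain $2AD\,H^2\le(\sqrt3+\sqrt8)\Delta NH$, so
$$H\le\frac{\sqrt3+\sqrt8}{2AD}\,\Delta N.\tag{2}$$

**Diagonal entries.** Put $\sigma_j=\||\xi_j|-1\|_2$, so that $\sigma_j^2=2(1-\mathbb E|\xi_j|)$. Suppose that $\sigma_j\ge\sigma_*>0$ for all $j\ne j_1$. By (b), this holds with $\sigma_*=\sqrt{2(1-B)}$. Put
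$$G=\Big(\sum_{j\ne j_1}m_{jj}^2\Big)^{1/2},\qquad t_j=\frac{|\xi_j|-1}{|\xi_j|+1}.$$
Then $\|t_j\|_2\le\sigma_j$, $\|\xi_jt_j\|_2\le\sigma_j$ and $\mathbb E[(|\xi_j|^2-1)t_j]=\sigma_j^2$. Hence the centered functions $T_j=(t_j-\mathbb Et_j)/\sigma_j$ satisfy
$$\|T_j\|_2\le1,\qquad\|\xi_jT_j\|_2\le2,\qquad\mathbb E\,QT_j=\sigma_jm_{jj}.$$
Apply (1) and Lemma 6 to $\Phi=\sum_{j\ne j_1}m_{jj}T_j$. This gives
$$G\le(2+\sqrt2)\,\Delta N/\sigma_*.\tag{3}$$

**The exceptional entry.** Let $M'$ be $M$ with the entry $m_{j_1j_1}$ replaced by zero. Since $M'$ has rank at most 3, we have $|\operatorname{tr}M'|\le\sqrt3\|M'\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. Therefore $|m_{j_1j_1}|\le\Delta N+\sqrt3\|M'\|_F$. As $\|M\|_F^2=m_{j_1j_1}^2+\|M'\|_F^2$, it follows that
$$\|M\|_F\le\Delta N+2\|M'\|_F\le\Delta N+2G+2\sqrt2\,H.\tag{4}$$

**Conclusion.** Put $s=\|a\|_2^2+\|b\|_2^2$ and $\kappa=|\langle a,b\rangle|$. Then $d(X,Y)^2=s-2\kappa$ and $s\ge N^2/2$. As in [1, Lemma 4.3],
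$$\|M\|_F^2=\|a\|_2^4+\|b\|_2^4-2\kappa^2\ge\tfrac12(s-2\kappa)(s+2\kappa)\ge\tfrac14\,d(X,Y)^2N^2.$$
Together with (2)–(4), this gives
$$d(X,Y)\le\Big(2+\frac{4+4\sqrt2}{\sqrt{1-B}}+\frac{8+2\sqrt6}{AD}\Big)\Delta\le\Big(\frac{12}{\sqrt{1-B}}+\frac{13}{AD}\Big)\Delta .$$

### Necessity

Suppose $C=C(E)<\infty$, and let $j\ne k$. The pair $\xi_j,\xi_k$ gives $\sqrt2\le C(\sigma_j+\sigma_k)$. So all but at most one of the $\sigma_j$ are at least $1/(\sqrt2C)$, which proves (b).

Next take $X,Y=\theta\xi_j\pm\xi_k$ with $\theta\in\mathbb T$. These are orthogonal, and $d(X,Y)=2$. Since $(|X|-|Y|)^2\le\big||X|^2-|Y|^2\big|$, we get
$$\mathbb E|\operatorname{Re}(\theta\xi_j\bar\xi_k)|\ge C^{-2}.$$
This proves (a), and hence (c) in the real case.

In the complex case, choose unimodular multiples $u,v$ of $\xi_j,\xi_k$ with $\mathbb E|\operatorname{Re}u|=d_j$ and $\mathbb E|\operatorname{Re}v|=d_k$. The last inequality gives
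$$C^{-2}\le\mathbb E|\operatorname{Im}(u\bar v)|=\mathbb E|\operatorname{Im}u\operatorname{Re}v-\operatorname{Re}u\operatorname{Im}v|\le d_j+d_k .$$
This proves (c). ∎

## 3. Proof of Theorem 2

**Part 1.** Choose independent symmetric variables as follows.

- $\xi_1$ is real, with $|\xi_1|=1/A$ with probability $A^2$ and $\xi_1=0$ otherwise.
- If $\mathbb F=\mathbb C$, then $\xi_2=2D\varepsilon+i\sqrt{1-4D^2}\,\varepsilon'$, where $\varepsilon,\varepsilon'$ are independent random signs.
- If $\mathbb F=\mathbb R$, then $|\xi_2|=D$ outside an event of probability $A^2D^2$. On that event, $|\xi_2|$ is the constant, at least 1, that makes the variance one.
- For $j\ge3$, $\xi_j$ is uniform on $B^{-1}\mathbb T$ with probability $B^2$ and is zero otherwise.

We have $d_2\ge D$ and $\mathbb E|\xi_2|\ge A$. For $j\ge3$, we have $\mathbb E|\xi_j|=B$ and $d_j\ge2B/\pi\ge D$. Thus (a)–(c) hold, with exceptional index 2 in (b) and 1 in (c).

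Because $\xi_1$ is real,
$$\big||\xi_1+\xi_2|-|\xi_1-\xi_2|\big|\le2\min(|\xi_1|,|\operatorname{Re}\xi_2|).$$
The right side has $L^2$ norm at most $4AD$ in the complex case and at most $2\sqrt2AD$ in the real case. Hence $C(E)\ge1/(2AD)$.

Also $\||\xi_3|-|\xi_4|\|_2^2=2(1-B^2)\le4(1-B)$, so $C(E)\ge\frac12(1-B)^{-1/2}$. Averaging the two bounds proves Part 1.

**Part 2.** Let $N=m^2$ with $m\ge2$ even. Let $S$ be symmetric with
$$\mathbb P(|S|=N)=\frac2{N^2},\qquad\mathbb P(|S|=m)=1-\frac2N,\qquad\mathbb P(S=0)=\frac2N-\frac2{N^2}.$$
This law is borrowed from the weight distribution of the Kerdock codes [8]. Given $S$, choose $\varepsilon\in\{\pm1\}^N$ uniformly among the vectors with sum $S$.

The vector $\varepsilon$ is exchangeable and symmetric. Also $\mathbb ES^2=N$ and $\mathbb ES^4=3N^2-2N$, as for independent signs. Expanding these two moments gives first $\mathbb E\varepsilon_1\varepsilon_2=0$ and then $\mathbb E\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=0$. Products of an odd number of signs have mean zero by symmetry. So the signs are uniform and 5-wise independent.

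For a general length $n$, use the largest even square $N\le n$ (possibly zero) and append $n-N=O(\sqrt n)$ independent signs. This gives 5-wise independent signs with
$$n^{-1/2}|\varepsilon_1+\dots+\varepsilon_n|\to1\quad\text{in probability}.\tag{5}$$

Let $\rho_1,\dots,\rho_n$ be i.i.d. and equal to zero with probability $\frac12$. Otherwise they equal $\sqrt2$ in the real case, and are uniform on $\{\sqrt2,i\sqrt2\}$ in the complex case. Conditionally on $\rho$, place the sign vectors just constructed on the level sets of $j\mapsto\rho_j$, independently for different level sets. Put $\xi_j=\rho_j\varepsilon_j$.

Given $\rho$, any five signs are independent and uniform. So the $\xi_j$ are 5-wise independent. Their common law does not depend on $n$, has variance one, and satisfies (a)–(c).

Let $X_n=n^{-1/2}\sum_{j\le n}\xi_j$. By (5) and the law of large numbers for $\rho$, we have $|X_n|\to1$ in probability. (In the complex case, $|\operatorname{Re}X_n|$ and $|\operatorname{Im}X_n|$ both tend to $1/\sqrt2$.) Since $\|X_n\|_2=1$, uniform integrability gives
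$$\||X_n|-1\|_2^2=2-2\,\mathbb E|X_n|\to0.$$
Now concatenate independent blocks of lengths $n=1,2,\dots$. The corresponding $X_n$ are orthonormal, while $\||X_n|-|X_{n+1}|\|_2\to0$. Thus SPR fails. ∎

## 4. Proof of Theorem 3

For $u,v\in\mathbb R^2$, put $\beta(u,v)=u_1v_2+u_2v_1$.

**Lemma 7.** Suppose each of the four points $z,\ z-u,\ z-v,\ z-u-v$ of $\mathbb R^2$ has a coordinate of modulus at most $\eta$. Then $|\beta(u,v)|\le8\eta(|u|+|v|)$.

*Proof.* Put $\rho=|u|+|v|$. If $\rho\le\eta$, use $|\beta(u,v)|\le|u||v|$. So assume $\rho>\eta$.

Suppose all coordinates of the four points have modulus at most $2\rho$. Then $|xy|\le2\rho\eta$ at each of these points $(x,y)$. The alternating sum of the four values of $xy$ is $\beta(u,v)$, which gives the claim.

Otherwise one point has, say, $|x|>2\rho$. Then all four have $|x|>\rho>\eta$, so all four have $|y|\le\eta$. Thus $|u_2|,|v_2|\le2\eta$, and $|\beta(u,v)|\le2\eta\rho$. ∎

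For real scalars, $\big||X|-|Y|\big|=\min(|X+Y|,|X-Y|)$. As observed in [4], rescaling then gives
$$1/C(E)=\inf\big\{\|\min(|f|,|g|)\|_2:\ f,g\in E,\ \|f\|_2=\|g\|_2=1\big\}.\tag{6}$$

**Lower bound.** We may assume $\sigma>0$. Take unit vectors $f=\sum f_j\xi_j$ and $g=\sum g_j\xi_j$. Use the notation of Section 2 with $X,Y=(f\pm g)/2$. Then
$$\Delta=\|\min(|f|,|g|)\|_2,\qquad N\le\sqrt2,\qquad 2m_{jk}=f_jg_k+f_kg_j,\qquad\|M\|_F\ge1/\sqrt2 .$$
Since $\sigma\le\sigma_j+\sigma_k$ for $j\ne k$, inequality (3) holds with $\sigma_*=\sigma/2$. The proofs of (3) and (4) did not use (a) or (c). As $\sigma\le\sqrt2$, they yield
$$1/\sqrt2\le22\Delta/\sigma+2\sqrt2\,H.$$
Thus either $\Delta\ge\sigma/200$ or $H\ge1/5$. We assume the latter and show that $\Delta\ge c\mu$.

Write $v_j=(f_j,g_j)=\sqrt{w_j}(\cos\gamma_j,\sin\gamma_j)$, and put $w(J)=\sum_{j\in J}w_j$. Then $\sum_jw_j=2$ and
$$2m_{jk}=\beta(v_j,v_k)=\sqrt{w_jw_k}\,\sin(\gamma_j+\gamma_k).$$
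Averaging over random partitions, we find a partition $J_0\cup K_0$ of the indices with
$$\sum_{j\in J_0,\,k\in K_0}w_jw_k\sin^2(\gamma_j+\gamma_k)\ge2H^2\ge\tfrac2{25}.$$
Since $w(J_0)w(K_0)\le1$, the pairs with $|\sin(\gamma_j+\gamma_k)|\ge\frac15$ have total weight $\sum w_jw_k\ge\frac1{25}$. Divide the circle into 126 arcs of length less than $\frac1{20}$, and choose the pair of arcs carrying the most of this weight. The indices of $J_0$ and $K_0$ with angles in these two arcs form disjoint sets $J,K$ such that
$$w(J),\,w(K)\ge c_0,\qquad|\sin(\gamma_j+\gamma_k)|\ge\tfrac1{10}\quad(j\in J,\ k\in K).$$
Here $c_0>0$ is absolute.

Put $Z=(f,g)$, $U=\sum_{j\in J}v_j\tilde\xi_j$, $V=\sum_{k\in K}v_k\tilde\xi_k$ and $W=|U|^2+|V|^2$. The vectors $Z-U$, $Z-V$ and $Z-U-V$ all have the law of $Z$. So Lemma 7 applies with a random $\eta$ satisfying $\mathbb E\eta^2\le4\Delta^2$. With the convention $0/0=0$, we get
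$$\mathbb E\big[\beta(U,V)^2/W\big]\le512\Delta^2.\tag{7}$$

Let $\mathbb E'$ be expectation conditional on all the $|\tilde\xi_j|$. Under it, the signs of the $\tilde\xi_j$ are independent and uniform. Put $P=\sum_Jw_j\tilde\xi_j^2$ and $R=\sum_Kw_k\tilde\xi_k^2$, so that $\mathbb E'W=P+R$. Apply Khintchine's inequality in the signs of $J$, then Jensen's inequality, then Khintchine's inequality in the signs of $K$. This gives
$$\mathbb E'|\beta(U,V)|\ge\tfrac12\Big(\sum_{J\times K}\beta(v_j,v_k)^2\,\tilde\xi_j^2\tilde\xi_k^2\Big)^{1/2}\ge\tfrac1{20}\sqrt{PR}.$$
By Cauchy–Schwarz,
$$\mathbb E'\big[\beta(U,V)^2/W\big]\ge\frac{PR}{400(P+R)}\ge\frac{\min(P,R)}{800}.$$
Finally, by concavity of the minimum,
$$\min(P,R)\ge c_0\sum_{J\times K}\frac{w_jw_k}{w(J)w(K)}\min(\tilde\xi_j^2,\tilde\xi_k^2).$$
The right side has expectation at least $c_0\mu^2$. So (7) gives $\Delta\ge c\mu$.

**Upper bound.** The pairs $\xi_j,\xi_k$ show that $1/C(E)\le\sigma/\sqrt2$. In the i.i.d. case, take $f=(\xi_1-\xi_2)/\sqrt2$ and $g=(\xi_3-\xi_4)/\sqrt2$ in (6). This gives $1/C(E)\le\mu/\sqrt2$.

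In the symmetric case, $\mathbb P(|\xi_j|>t)\le2\,\mathbb P(|\tilde\xi_j|>t)$. Taking $f=\xi_j$ and $g=\xi_k$ in (6) and integrating the tails gives $1/C(E)\le2\mu$. ∎

## 5. Proof of Theorem 4

Condition (S) is equivalent to the following statement:

> If $f_n\in E_0$ and $\operatorname{Re}f_n\to0$ in probability, then $\|f_n\|\to0$.

Norm-bounded sequences in $\mathcal X$ are tight, because norm convergence implies convergence in probability.

Call $(f_n)$ *asymptotically constant* if $f_n-c_n\to0$ in probability for some scalars $c_n$. Equivalently, $\tilde f_n\to0$ in probability. If $f_n,g_n$ are independent and $f_n+g_n$ is asymptotically constant, then so are $f_n$ and $g_n$. Indeed, conditioning on $g_n$ gives
$$\sup_z\mathbb P(|f_n+g_n-z|\le\epsilon)\le\sup_z\mathbb P(|f_n-z|\le\epsilon).$$

For a set $J$ of indices, let $P_J$ be the corresponding coordinate projection on $E$.

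**Lemma 8.** Assume (S).

1. If $f_n\in E_0$ and $\operatorname{Re}f_n$ is asymptotically constant, then $\|f_n\|\to0$.
2. If $f_n\in E$ is asymptotically constant, then $\|f_n\|\to0$.
3. The projections $P_J$ are uniformly bounded.

*Proof.* (1) Suppose not. After passing to a subsequence and rescaling, $\|f_n\|=1$. By tightness, we may assume that $\operatorname{Re}f_n$ tends in probability to a constant $t$. In the symmetric case, $t=0$. In the centered case, (S) applied to differences shows that $(f_n)$ is Cauchy in $\mathcal X$. It therefore converges in $L^1$, and again $t=0$. This contradicts (S).

(2) Write $f_n=t_n\xi_{j_0}+g_n$ with $g_n\in E_0$. Both summands are asymptotically constant. Since $\xi_{j_0}$ is nonconstant, $t_n\to0$. By (1), $\|g_n\|\to0$.

(3) If $\|f_n\|\to0$, then $P_{J_n}f_n$ is asymptotically constant for any sets $J_n$. By (2), $\|P_{J_n}f_n\|\to0$. This is equivalent to uniform boundedness. ∎

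The next lemma is the orthogonal reduction of [4]. We include a proof that covers $r$-norms.

**Lemma 9.** If $E$ fails SPR, there are bounded sequences $X_n,Y_n\in E$ and $c>0$ with
$$\big\||X_n|-|Y_n|\big\|\to0,\qquad\|aX_n+bY_n\|\ge c(|a|+|b|)\quad(a,b\in\mathbb F).\tag{8}$$

*Proof.* Given $0<\epsilon<1$, take $f,g\in E$ with $\||f|-|g|\|<\epsilon\,d(f,g)$. They are linearly independent, since proportional vectors satisfy $d(f,g)=\||f|-|g|\|$.

Their span has a Euclidean norm $\|\cdot\|_*$ equivalent to $\|\cdot\|$, with constants depending only on $r$. To see this, choose unit vectors $e_1,e_2$ whose determinant has maximal modulus. Then
$$\max(|a|,|b|)\le\|ae_1+be_2\|\le2^{1/r}\max(|a|,|b|).$$

Multiply $g$ by a unimodular scalar and rescale the pair, so that $\langle f,g\rangle_*\ge0$ and $\|f-g\|_*=2$. Put $s=(f+g)/2$, $w=(f-g)/2$ and $t=1/\|s\|_*\le1$. Since $\langle s,w\rangle_*$ is real, the vectors $X,Y=ts\pm w$ are $*$-orthogonal, and $\|X\|_*^2+\|Y\|_*^2=4$. Pointwise,
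$$\big||X|-|Y|\big|=\frac{4|\operatorname{Re}(s\bar w)|}{|s+w/t|+|s-w/t|}\le\big||f|-|g|\big|,$$
because $\lambda\mapsto|s+\lambda w|+|s-\lambda w|$ is even and convex. Hence $\||X|-|Y|\|=O(\epsilon)$. Since $\big|\|X\|^r-\|Y\|^r\big|\le\||X|-|Y|\|^r$, both norms are bounded below for small $\epsilon$. Letting $\epsilon\to0$ and using orthogonality gives (8). ∎

### Sufficiency

Assume (S) and (M), and suppose that a bounded sequence $Z_n=(X_n,Y_n)$ satisfies (8). On $\mathbb F^2$, put
$$h(z,z')=z_1\overline{z_1'}-z_2\overline{z_2'},\qquad q(z)=h(z,z).$$
Define $\nu_n(J)=\|P_JX_n\|^r+\|P_JY_n\|^r$. This set function is subadditive on disjoint unions. Call a sequence of partitions $J_n^1,\dots,J_n^m$ of the indices *essential* if $\liminf_n\nu_n(J_n^s)>0$ for each $s$.

**Step 1: the structure of essential partitions.** Consider an essential sequence of partitions with $m\in\{2,3\}$. After passing to a subsequence and relabeling, $j_0\in J_n^1$. By Lemma 8(3) and tightness, we may also assume that the vectors $P_{J_n^s}Z_n$ converge jointly in law to independent vectors $U_s$. Let $L_s\subset\mathbb F^2$ be the real linear span of the support of $\tilde U_s$. These spaces have four properties.

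*Each $L_s$ is nonzero.* Otherwise Lemma 8(2) would give $\nu_n(J_n^s)\to0$.

*Together they span $\mathbb F^2$ over $\mathbb F$.* Suppose a nonzero $\mathbb F$-linear functional $\ell$ vanishes on all of them. Then $\ell(Z_n)$ is asymptotically constant, so it tends to zero in norm. This contradicts (8).

*For $s\ge2$, $L_s$ is an $\mathbb F$-subspace.* Every real-linear functional has the form $\operatorname{Re}\ell$ with $\ell$ an $\mathbb F$-linear functional. If $\operatorname{Re}\ell$ vanishes on $L_s$, then Lemma 8(1) gives $\|\ell(P_{J_n^s}Z_n)\|\to0$. Hence $\ell$ vanishes on $L_s$. So $L_s$ is an intersection of kernels of $\mathbb F$-linear functionals.

*They are pairwise $h$-orthogonal.* By (8), $q(\sum_sU_s)=0$ almost surely. For $s\ne t$, replace $U_s$, $U_t$, or both by independent copies. The alternating sum of the four identities is
$$2\operatorname{Re}h(\tilde U_s,\tilde U_t)=0\quad\text{almost surely}.$$
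By independence, continuity and bilinearity, $\operatorname{Re}h$ vanishes on $L_s\times L_t$. One of these two spaces is an $\mathbb F$-subspace, so $h$ vanishes there too.

Since $h$ is nondegenerate, the $h$-orthogonal complement of a nonzero vector is an $\mathbb F$-line. If $m=3$, any two of the $L_s$ therefore lie in a common $\mathbb F$-line. As they are nonzero, all three lie in one line, which contradicts the spanning property. Consequently, **no subsequence has an essential partition into three sets**.

**Step 2: concentration on two coordinates.** Let $j_n\ne k_n$ be indices giving the two largest values of $\nu_n(\{j\})$. Let $R_n$ be the set of remaining indices. We claim that $\nu_n(R_n)\to0$.

Suppose instead that $\nu_n(R_n)\ge5\epsilon>0$ along a subsequence. If for infinitely many of these $n$ some $l\in R_n$ has $\nu_n(\{l\})\ge\epsilon$, then $\{j_n\},\{k_n\},R_n$ is an essential partition along those $n$. This is impossible.

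Otherwise, choose a minimal set $J_n^1\subset R_n$ with $\nu_n(J_n^1)\ge\epsilon$. By subadditivity, $\nu_n(J_n^1)\le2\epsilon$ and $\nu_n(R_n\setminus J_n^1)\ge3\epsilon$. Choose $J_n^2\subset R_n\setminus J_n^1$ in the same way. Then
$$\nu_n\big(R_n\setminus(J_n^1\cup J_n^2)\big)\ge\epsilon.$$
By Lemma 8(3), $\nu_n$ is also bounded below on the full complement of $J_n^1\cup J_n^2$. We again have an essential partition into three sets. This proves the claim.

**Step 3: the contradiction.** By Lemma 8(3), the coefficients of $\xi_{j_n}$ and $\xi_{k_n}$ in $Z_n$ are bounded. Pass to a subsequence along which they converge to $u,v\in\mathbb F^2$. A perturbation tending to zero in norm preserves (8) for large $n$, with a smaller $c$. So we may assume
$$Z_n=u\,\xi_{j_n}+v\,\xi_{k_n}.$$
By (8), $u$ and $v$ are linearly independent. Step 1, applied to $\{j_n\}$ and its complement, gives $h(u,v)=0$.

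The form $q$ takes both signs. After interchanging $u$ and $v$ if necessary, $q(u)=a^2$ and $q(v)=-b^2$ with $a,b>0$. Therefore, pointwise,
$$\big||X_n|-|Y_n|\big|=\frac{\big|a^2|\xi_{j_n}|^2-b^2|\xi_{k_n}|^2\big|}{|X_n|+|Y_n|}\ge c'\,\big|a|\xi_{j_n}|-b|\xi_{k_n}|\big|,$$
where $c'>0$ depends only on $u$ and $v$. The right side tends to zero in norm. Since the $\xi_j$ are unit vectors, $a=b$. This contradicts (M).

### Necessity

Assume SPR. It suffices to prove (S). Indeed, Lemma 8(3) then bounds $d(\xi_j,\xi_k)$ from below for $j\ne k$, and (M) follows from SPR.

*Real order continuous spaces.* If (S) fails, there are unit vectors $f_n\in E$ tending to zero in probability. The pair $\xi_1\pm f_n$ has distance $d=2$. Its moduli differ by $2\min(|\xi_1|,|f_n|)$, which tends to zero in norm by order continuity. This contradicts SPR. Real $L^p$ is a special case.

*Complex $L^p$.* Here the $P_J$ are uniformly bounded without assuming (S). For centered variables, where $p\ge1$, this is Jensen's inequality. For symmetric variables, it holds because $2P_Jf-f$ has the law of $f$.

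At most one $\xi_j$ takes its values in a real line through the origin. Otherwise $E$ would contain linearly independent real variables $f,g$, and $|f+ig|=|f-ig|$ would contradict SPR. Let $j_0$ be the index of this variable if there is one, and any index otherwise.

Suppose that $f_n=\sum_ja_{n,j}\xi_j\in E_0$ are unit vectors with $\operatorname{Re}f_n\to0$ in probability. Fix $j\ne j_0$. The sequence $(a_{n,j})_n$ is bounded, and $\operatorname{Re}(a_{n,j}\xi_j)$ is asymptotically constant. A nonzero cluster point $a$ would make $\operatorname{Re}(a\xi_j)$ constant, hence zero. This is excluded by the choice of $j_0$. So $a_{n,j}\to0$ for every $j$.

For each $n$, take $m$ sufficiently large and delete from $f_m$ the coordinates used by $f_n$. This produces $g_n\in E$, using coordinates disjoint from those of $f_n$, with $\|g_n\|_p\to1$ and $\operatorname{Re}g_n\to0$ in probability.

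Put $X_n,Y_n=f_n\pm ig_n$. Since $X_n-\theta Y_n=(1-\theta)f_n+i(1+\theta)g_n$ and the projections are uniformly bounded, $d(X_n,Y_n)$ is bounded below. On the other hand,
$$\big||X_n|-|Y_n|\big|\le2\min\big(|f_n|,\ |g_n|,\ |\operatorname{Re}f_n|+|\operatorname{Re}g_n|\big).$$
The third bound holds because the left side is 2-Lipschitz in each of $f_n,g_n$ and vanishes when both are purely imaginary. So the left side tends to zero in probability. It is also bounded in $L^{2p}$, because
$$\mathbb E\min(|f_n|,|g_n|)^{2p}\le\mathbb E|f_n|^p\,\mathbb E|g_n|^p.$$
Hence it tends to zero in $L^p$, contradicting SPR. ∎

## 6. Proof of Corollary 5, and an example

For i.i.d. variables, (M) says that $|\xi|$ is nonconstant, and the index $j_0$ in (S) plays no role. Moreover, (S) holds for copies of $\xi$ if and only if it holds for copies $\zeta_j$ of $\zeta$. In the centered case, one direction follows by realizing $\zeta_j$ as $\xi_{2j-1}-\xi_{2j}$. The other follows from $\|f\|_p\le\|\tilde f\|_p$.

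We recall two classical facts, with short proofs. Let $S_n=\sum_j\eta_{n,j}$ be finite sums of independent symmetric variables, and put $V_n=\sum_j|\eta_{n,j}|^2$. Then
$$S_n\to0\text{ in probability}\iff\sum_j\mathbb E\min(|\eta_{n,j}|^2,1)\to0,\tag{9}$$
$$\|S_n\|_p\to0\iff\sum_j\mathbb E\min(|\eta_{n,j}|^2,|\eta_{n,j}|^p)\to0.\tag{10}$$

In (9), the implication from right to left follows by truncation and Chebyshev's inequality. Conversely, the Paley–Zygmund inequality, applied conditionally on the moduli, gives $V_n\to0$ in probability. Thus $\prod_j\mathbb Ee^{-|\eta_{n,j}|^2}\to1$. This forces $\sum_j\mathbb E(1-e^{-|\eta_{n,j}|^2})\to0$, which is equivalent to the right side.

For (10), Khintchine's inequality gives $\mathbb E|S_n|^p\asymp_p\mathbb EV_n^{p/2}$. Put $\tau_n=\sum_j\mathbb E\big[|\eta_{n,j}|^p;\,|\eta_{n,j}|>1\big]$. Then
$$\tau_n\,\mathbb P\big(\max_j|\eta_{n,j}|\le1\big)\le\mathbb EV_n^{p/2}\le\tau_n+\Big(\sum_j\mathbb E\min(|\eta_{n,j}|^2,1)\Big)^{p/2}.$$
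The first inequality comes from the event that exactly one summand has modulus greater than 1. The second uses subadditivity and concavity of $t^{p/2}$. Together with (9), these prove (10).

Write (T) as $\varphi(a)\le K\psi(a)$. By (9) and (10), condition (S) says that
$$\sum_j\psi(a_{n,j})\to0\quad\Longrightarrow\quad\sum_j\varphi(a_{n,j})\to0.\tag{11}$$

Assume (T). For $|a|\ge1$, we have $\psi(a)\ge\psi(a/|a|)\ge\varphi(1)/K>0$. So the hypothesis of (11) forces $\max_j|a_{n,j}|\le1$ for large $n$, and (T) gives the conclusion.

If (T) fails, choose $0<|a_n|\le1$ with $\psi(a_n)/\varphi(a_n)\to0$. Repeating the coefficient $a_n$ exactly $\lceil1/\varphi(a_n)\rceil$ times violates (11). ∎

**Example.** Fix $0<p<2$. Let $\xi$ be real and symmetric, with $\mathbb P(|\xi|>t)=t^{-p}(\log t)^{-2}$ for large $t$. Then $\xi\in L^p$ and $|\xi|$ is nonconstant. Take $a=1/t$ with $t\to\infty$, and integrate the tails.

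The right side of (T) has order $t^{-p}(\log t)^{-2}$. For the exponent $p$, the left side has order $t^{-p}(\log t)^{-1}$. For any exponent $s<p$, it has order $t^{-p}(\log t)^{-2}$.

So the span of independent copies of $\xi$ does SPR in $L^s$ for every $0<s<p$, but fails SPR in $L^p$. This answers the question following Question 5.2 of [1]: an i.i.d. span with nonconstant modulus need not do SPR in every rearrangement invariant space that contains it.

## References

1. P. Abdalla, J. de Dios Pont, J. P. G. Ramos, M. A. Taylor, *Stable phase retrieval for spans of independent random variables*, arXiv:2607.06693 (2026).
2. R. Calderbank, I. Daubechies, D. Freeman, N. Freeman, *Stable phase retrieval for infinite dimensional subspaces of $L_2(\mathbb R)$*, arXiv:2203.03135 (2022).
3. M. Christ, B. Pineau, M. A. Taylor, *Examples of Hölder-stable phase retrieval*, Math. Res. Lett. 31 (2024); arXiv:2205.00187.
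4. D. Freeman, T. Oikhberg, B. Pineau, M. A. Taylor, *Stable phase retrieval in function spaces*, Math. Ann. 390 (2024); arXiv:2210.05114.
5. W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948), 293–325.
6. G. Huang, S. Li, *Low-rank matrix recovery via heavy-tailed quadratic sampling*, arXiv:2607.08671 (2026).
7. F. Krahmer, D. Stöger, *Complex phase retrieval from subgaussian measurements*, J. Fourier Anal. Appl. 26 (2020).
8. A. M. Kerdock, *A class of low-rate nonlinear binary codes*, Information and Control 20 (1972), 182–187.
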